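\documentclass[twocolumn,prx,floatfix]{revtex4}
\usepackage{amsmath,amssymb,times}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\em #1} ---}
\newcommand{\claim}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\smallskip}
\newcommand{\err}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Chimera Ferromagnets: A Bounded Domain-Wall Free Energy
Forces $\nu=1$ Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In Ref.~\onlinecite{weigel}, Weigel {\em et al.}~returned to the Ising
ferromagnet on the Chimera lattice, simulated earlier in
Ref.~\onlinecite{katzgraber}. By finite-size scaling they estimated
$\beta_c=0.241\,1929(26)$, $\nu=0.9980(15)$, and $\eta=0.2513(14)$, and
they placed the model in the two-dimensional Ising class. The lattice is
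not planar, so Onsager's solution does not apply. To our knowledge, exact
bulk exponents of nonplanar two-dimensional Ising models have been
derived only for weak perturbations of the planar one
\cite{ggm,openai1}. At arbitrary coupling, Aizenman {\em et
al.}~\cite{adtw} showed that critical boundary correlations of
finite-range models become Pfaffian, which by itself fixes no exponent.

Here $\nu$ is determined exactly, with no small parameter. One assumption
is needed. Label the $K_{4,4}$ cells by $z\in\mathbb Z^2$, let $|z|$ be
the maximum norm, and put $B_r=\{|z|\le r\}$. Let $Z_r^{++}$ and
$Z_r^{+-}$ be the partition functions at $\beta_c$ of the annulus
$r\le|z|\le2r$, with its two boundaries fixed to equal and to opposite
signs. We assume that
\begin{equation}
\sup_r\,\ln\,(Z_r^{++}/Z_r^{+-})<\infty. \tag{H}
\end{equation}
Thus a critical domain wall costs a bounded free energy. This is a weak
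form of hyperscaling: in finite-size scaling theory such a ratio tends to
a finite limit. We do not prove (H). We assume neither the existence of
any exponent or scaling limit, nor conformal invariance.

Let $Z_\tau$, $\tau\in\{00,10,01,11\}$, be the partition functions of a
torus, where a $1$ marks an antiperiodic direction (horizontal first).
Torus sides are always powers of two. Put $Z=Z_{00}$,
$\rho_\tau=Z_\tau/Z$, and
\begin{equation}
x=\rho_{10}+\rho_{01}+\rho_{11}-1,
\end{equation}
and write $x_L(\beta)$ for its value on the $L\times L$ torus.

\claim{Theorem} {\em If} (H) {\em holds, then the correlation length of
the Chimera ferromagnet satisfies
\[
\xi(\beta)=(\beta_c-\beta)^{-1+o(1)}\qquad(\beta\uparrow\beta_c).
\]
Moreover $-x_L'(\beta_c)=L^{1+o(1)}$, the specific heat of the torus at
$\beta_c$ is at most $L^{o(1)}$, and the zero $\beta_L$ of $x_L$ obeys
$|\beta_L-\beta_c|=O(L^{-1-c})$ for some $c>0$.}

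\smallskip
In the planar model, $xZ/2$ is a product over fermion modes
\cite{kaufman}, so it factorizes when the torus is doubled. We first show
that this factorization survives nonplanarity up to a power of $L$. It
forces $x_L$ to grow linearly in $L$. We then show that $x_L$ responds to
the temperature neither faster nor slower than this.

\head{Preliminaries} We use the Fortuin-Kasteleyn (FK) representation,
its FKG inequality, and its monotonicity in couplings and boundary
conditions \cite{grimmett}. Below $\beta_c$, the length $\xi$ is finite
and continuous, and it diverges at $\beta_c$ \cite{sharp}. The two-point
function obeys $G(v,w)\le Ce^{-|v-w|/\xi}$ by Griffiths' inequality and
reflection symmetry. Let $\pi(r)$ be the critical magnetization at the
center of $B_r$ with plus boundary. Constants $c,C$ may change from line
to line, and $\asymp$ means equality up to constants.

Every path projects to a path of the square lattice, so two paths that
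cross must share a cell. An even subgraph of a torus has a class $(a,b)$,
the parities of its horizontal and vertical winding numbers. The ratio
$\rho_\tau$ is the FK probability that no open cycle has
$\tau\cdot(a,b)$ odd. In particular, it decreases in every coupling.

Assumption (H) has three consequences for all couplings
$J_e\le\beta_c$.

(A) {\em Blocking.} The ratio $Z^{+-}_r/Z^{++}_r$ is the wired FK
probability that the annulus is not crossed. Hence an annulus is blocked
with probability at least $c$ under any boundary condition, and $B_r$ is
joined to distance $R$ with probability at most $C(r/R)^c$. By FKG, a
torus of bounded aspect ratio has no winding cycle with probability at
least $c$, so $\rho_\tau\asymp1$.

(B) {\em Mixing.} Let $I,I'$ be disjoint vertex sets, and let $q$ be
their zero-field correlation after each is contracted to one spin. For
arbitrary fields and pinned spins, changing the spins on $I'$ changes the
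conditional probability of any configuration on $I$ by at most a factor
$\exp(4\,{\rm artanh}\,q)$. This is Lemma 2.2 of
Ref.~\onlinecite{openai2}, and it rests on the inequality of Ding, Song,
and Sun \cite{dss}. By (A), the factor is at most $C$ if
${\rm dist}(I,I')\ge c\,{\rm diam}\,I$. It is at most $1+C(r/R)^c$ if
$I\subset B_r$ and $I'$ lies at distance $R\ge2r$. The same bounds hold
for the FK edges in $I$, which are local random functions of the spins.

(C) {\em Transfer matrices.} Take a free strip, or a periodic or
antiperiodic cylinder, of width $M$. Let $\Theta$ be its transfer matrix
over a length of order $M$. One end can be changed in boundedly many short
arcs, and near each arc any twist can be gauged away. Thus (B) bounds all
cross ratios of $\Theta$. By Birkhoff's theorem \cite{birkhoff},
\[
\Theta^k(\sigma,\sigma')=\lambda^k f(\sigma)f'(\sigma')
\exp O(e^{-ck}),\qquad k\ge1,
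\]
where $f$ and $f'$ are positive and even under a global flip.

We also need to {\em glue} open paths that share a cell (compare
Ref.~\onlinecite{dst}). Suppose that boundedly many prescribed
connections occur, each in its own region. For each of them choose,
uniformly at random, a set of open edges in its region that has odd total
degree on each terminal set and even degree elsewhere. This set contains
a connecting path. Opening one edge at most doubles the number of choices.
Given the chosen sets, therefore, opening all edges of a cell changes the
weight of a configuration by a bounded factor. So chosen paths that share
a cell can be joined at bounded cost, also in the presence of a
nonnegative increasing weight.

\claim{Lemma 1} {\em Let $\beta_c/2\le\beta\le\beta_c$ and
$r\le\xi(\beta)$. With probability at least $c$, the free annulus
$r\le|z|\le2r$ contains an open circuit around its center. On the
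$r\times r$ torus, $1-\rho_{01}\ge c$.}

\pf Let $s=r/C$ with $C$ large. With wired boundary on $B_{2s}$, the
box $B_{s/2}$ is joined to distance $s$ with probability at least $c$.
Otherwise a Peierls argument on blocks would give $\xi<r$. By (B), the
same holds with free boundary.

Now take a strip of width $4s$ with free sides and fixed ends at distance
$\ell$. Its crossing probability $(Z^{++}-Z^{+-})/Z^{++}$ is at least $c$
for $\ell=s/2$ and at most $1$ for $\ell=s/4$. The numerator is
log-convex in $\ell$, because the transfer matrix is positive
semidefinite. By (C), the denominator is within constant factors of an
exponential in $\ell$ for $\ell\ge s/4$. So the crossing probability at
$\ell=ks$ is at least $c^k$. By (B), the middle part is still crossed
when the ends are made free. Finally, use FKG and glue boundedly many
such crossings.\epf

By gluing and (B), two vertices at distance $d$ are joined at $\beta_c$
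inside a box of side $O(d)$ with probability at least $c\pi(d/3)^2$.
Hence, on the critical torus,
\begin{equation}
G(v,w)\asymp\pi(|v-w|/3)^2. \label{eq:G}
\end{equation}

\head{Doubling the torus} From now on $J_e\in[\beta_c/2,\beta_c]$.
Call a dyadic radius $s$ {\em good} for a cell if $20s$ is less than both
sides of the torus, and if all couplings at distances from $s$ to $8s$
from the cell are at least some $\beta$ with $\xi(\beta)\ge8s$. On the
$M\times T$ torus put
\[
P_\pm=\tfrac12(Z_{00}\pm Z_{01}),\qquad
A_\pm=\tfrac12(Z_{10}\pm Z_{11}).
\]
A tilde refers to its double cover, the $2M\times T$ torus.

\claim{Lemma 2} {\em Let $1/K\le T/M\le K$, and let every cell have at
least $k$ good radii. Then}
\begin{equation}
\begin{split}
\tilde A_+&=A_+P_++P_-A_-+O_K(\err Z^2),\\
\tilde P_-&=P_-P_++A_+A_-+O_K(\err Z^2),
\end{split}\label{eq:cover}
\end{equation}
{\em where $\err=e^{-ck}$ and $c$ does not depend on $K$.}

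\pf We use random currents \cite{aizenman}; for another use of currents
on covers see Ref.~\onlinecite{watanabe}. Apart from a factor $2$ per
spin, $Z$ is the sum of $\prod_eJ_e^{n_e}/n_e!$ over even multigraphs
$n$. The sums $P_+$ and $P_-$ are its parts with $b=0$ and $b=1$. The sums
$A_\pm$ are the same parts with the sign $(-1)^a$.

Expand both sides of Eq.~(\ref{eq:cover}) in the total multigraph $m$ on
the base. On the right one sums over the even subgraphs $\kappa$ of $m$,
which give the first current. On the left one sums over {\em lifts},
i.e., assignments of a sheet to each edge of $m$ that give an even
multigraph on the cover. Lifts exist if and only if every cluster of $m$
has $a=0$. Any two of them differ by exchanging the sheets along some
$\kappa$, which changes the class $\tilde a$ by $a(\kappa)$. So lifts,
when they exist, are as numerous as the $\kappa$, and it suffices to
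compare average signs. The first identity concerns $b(m)=0$ and the
second $b(m)=1$.

If $a(m)=1$, there is no lift. The sign on the right is
$(-1)^{a(\kappa)+b(\kappa)}$ or $-(-1)^{b(\kappa)}$, respectively. It is
reversed by $\kappa\mapsto m\setminus\kappa$, so both sides vanish.

If $m$ has class $(0,1)$, all signs are positive. The two sides agree
unless

(i) some cluster $D$ of $m$ has $a(D)=1$.

If $m$ has class $(0,0)$, the signs are $(-1)^{\tilde a}$ and
$(-1)^{a(\kappa)}$. Both sides vanish if $m$ contains a cycle with $a=1$.
Otherwise they agree unless

(ii) $m$ has no such cycle, and its lifts have $\tilde a=1$.

It remains to bound the probability of (i) or (ii) for the sum of two
independent currents. Let $\gamma_1,\gamma_2$ be their sets of odd edges.
Take those components of $\gamma_1$ that contain a winding cycle, and
call the components of their preimage in the cover {\em strands}. We claim
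that, given $m$ of type (i) or (ii), with probability at least $1/16$

($*$) two strands share a cell but are not connected in the preimage of
$m$.

Given $m$, the subgraph $\kappa$ is uniform. In case (i) the classes of
$D$ and $m\setminus D$ are $(1,0)$ and $(1,1)$, in some order. By
linearity, $\kappa\cap D$ and $\kappa\setminus D$ have these same classes
with probability at least $1/16$. Their intersection number is then odd,
which gives ($*$).

In case (ii), $m$ has an isomorphic copy in the cover. Hence $\tilde a$,
the parity of half the horizontal winding number, is linear in $\kappa$.
With probability at least $1/4$, $\gamma_1$ has $\tilde a=1$ and $b=0$.
Project its winding components to the square lattice. For a subgraph of
the square-lattice torus, the winding vectors of closed walks generate
$\{0\}$, or $\mathbb Z^2$, or the multiples of a primitive vector. If no
closed walk had $a=1$, all winding vectors would be multiples of one
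vector $(2i,j)$ with $j$ odd. Then $\tilde a=ib=0$, a contradiction. So a
chain of strands, consecutive ones sharing a cell, leads from some strand
to its copy on the other sheet. These two are not connected in the
preimage of $m$, which gives ($*$).

To bound the probability of ($*$), reveal the components of $\gamma_1$
one at a time. What remains is the same model on a subgraph, and by (A) it
has no winding cycle with probability at least $c_K$. So the number of
strands has a geometric tail. Given $\gamma_1$, fix one shared cell for
each pair of strands that has one.

The set $\gamma_2$ is a uniform even subgraph of an independent FK
configuration \cite{gj}. Let $s$ be a good radius for the shared cell. By
(A) and Lemma 1, with conditional probability at least $c$ the annuli
$(s,2s)$ and $(4s,8s)$ are blocked and $(2s,4s)$ contains a circuit. The
cluster of this circuit then gives $\gamma_2$ a cycle around the cell with
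probability $1/2$, independently of the other clusters. This cycle shares
a cell with each of the two strands. Given $\gamma_1$ and $\gamma_2$,
every other edge belongs to $m$ independently with probability
$\tanh^2J_e$. So the cycle links the two strands with probability at
least $c$. At least $k/4$ of the good annuli are disjoint, and all of them
fail with probability at most $e^{-ck}$. Sum over the pairs of
strands.\epf

For uniform couplings and $L\le\xi$, this gives $\err\le CL^{-\theta}$
with some $\theta>0$.

\claim{Lemma 3} {\em Let $K$ be a power of two, and let the couplings
have period $L$. If $|x_L|$ and $\err$ are small enough, depending on $K$,
then}
\begin{equation}
x_{KL}=\Lambda\,x_L+O_K(\err),\qquad K/C\le\Lambda\le CK,
\label{eq:grow}
\end{equation}
{\em with $C$ independent of $K$. For uniform $\beta\le\beta_c$ and every
$\ep>0$,}
\begin{equation}
|x_L(\beta)|\le C_\ep\,[\,L^{-\theta}+(L/\xi)^{1-\ep}\,].
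\label{eq:small}
\end{equation}

\pf Put $s=P_-/A_+$ and $t=A_-/P_+$, so that $x=(2A_+/Z)(1-s)$. Apply
Eq.~(\ref{eq:cover}) first with the axes exchanged, subtracting its two
lines, and then as it stands. Up to errors $O_K(\err)$,
\begin{align}
1-s(M,2T)&=(1-s^2)\,A_+(M,T)^2/A_+(M,2T),\label{eq:T}\\
s(2M,T)&=(s+t)/(1+st).\label{eq:M}
\end{align}
Let $T\ge M$. By (C), the ratio in Eq.~(\ref{eq:T}) is
$\exp O(e^{-cT/M})$. Since $A_+$ and $P_-$ are at most $P_+$, (C) also
gives
\[
|t|,\,|st|\le|A_-|/A_+\le\min(1-c,\,Ce^{-cT/M}).
\]
So Eq.~(\ref{eq:M}) multiplies $1-s$ by
$(1-t)/(1+st)=\exp O(e^{-cT/M})$. Pass from $L\times L$ to $L\times KL$
by Eq.~(\ref{eq:T}), and then to $KL\times KL$ by Eq.~(\ref{eq:M}). The
exponential factors have a bounded product. There remain $\log_2K$ factors
$1+s$, each close to $2$. This proves Eq.~(\ref{eq:grow}).

Next we show that $x_L\to0$ when $L\to\infty$ and $L/\xi\to0$. On square
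tori $c\le s\le C$, by Lemma 1 and (A). Suppose that $|1-s(L,L)|$ stays
bounded below, and follow the same route. Equation~(\ref{eq:T}) is
repeated squaring up to rapidly decaying corrections. For large $K$ it
gives $s(L,KL)\le e^{-c'K}$ or $s(L,KL)\ge e^{c'K}$. Since
$|A_-|\le P_-$, we have $|t|\le s$, so Eq.~(\ref{eq:M}) sends $s$ into
$[(s-1)/2,Cs]$. Thus $s(KL,KL)$ leaves $[c,C]$, a contradiction.

Equation~(\ref{eq:grow}) therefore applies for $C_K\le L\le c_K\xi$, and
gives $|x_L|\le(C/K)|x_{KL}|+C_KL^{-\theta}$. Choose $K^\ep\ge2C$ and
iterate.\epf

\head{The response is not faster than linear} A {\em defect} of radius
$r$ lowers some couplings in $B_r$ from $\beta_c$ to $J_e$. Write
$\sigma_e$ for the product of the two spins on $e$, and put
\[
W=\exp\Big[-\sum_e(\beta_c-J_e)\sigma_e\Big],\qquad g=W/\av{W}_\infty.
\]
All averages are taken at $\beta_c$, where the infinite-volume state is
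unique by (B). For $\ell\ge2r$, let $g^\ell$ be the mean of $g$ given the
spins on the boundary of $B_\ell$, and let $N(\ell)=\max|g^\ell-1|$. This
plays the role of the mixing rate of Ref.~\onlinecite{dm}. By (B),
$N(\ell)\le C(r/\ell)^c$.

Repeat the defect with dyadic period $R\ge8r$, so that the $L\times L$
torus carries $n=(L/R)^2$ copies. Every cell has at least
$\log_2(R/r)-C$ good radii, so $\err\le C(r/R)^\theta$. Let $X_L$ be the
value of $x$ for this array; from here on $x_L$ means $x_L(\beta_c)$. Put
\[
Y_z=g_z^{R/4}-1,\quad F=\sum_zY_z,\quad
V=\sum_\ell\frac{L\ell}{R^2}N(\ell),
\]
where $z$ runs over the copies and $\ell$ over the powers of two in
$[R/4,L/4]$. For each boundary condition $\tau$,
\begin{equation}
\av{e^{\lambda F}}_\tau\le\exp(C|\lambda|V+C\lambda^2V^2).
\label{eq:gauss}
\end{equation}
Indeed, $Y_z$ is the sum of $g_z^{L/4}-1$ and the differences
$g_z^\ell-g_z^{2\ell}$. For each $\ell$, split the copies into
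$O(\ell^2/R^2)$ classes, each with $O(L^2/\ell^2)$ disjoint boxes of
radius $2\ell$. Given the spins outside these boxes, the differences in a
class are independent, centered, and at most $2N(\ell)$ in size.
Hoeffding's and H\"older's inequalities give Eq.~(\ref{eq:gauss}).

The array multiplies $Z_\tau$ by $\av W_\infty^n\av\Pi_\tau$, where
\[
\Pi=\prod_z(1+Y_z)=\exp[F+O(nN(R/4)^2)].
\]
Since $nN(R/4)^2\le CV^2$, for bounded $V$ we obtain
\begin{equation}
X_L=x_L+n\Delta_L+O(V^2),\qquad n|\Delta_L|\le CV,
\label{eq:lin}
\end{equation}
where $\Delta_L=\sum_\tau\rho_\tau(\av g_\tau-\av g_{00})$ is the
response to a single defect.

\claim{Lemma 4} {\em For every $0<\alpha<1$ we have
$N(\ell)\le C_\alpha(r/\ell)^\alpha$, uniformly over all defects.}

\pf Otherwise there is a sequence of defects and dyadic lengths $L$ with
$N(L)(L/r)^\alpha\to\infty$ and $N(\ell)\le N(L)(L/\ell)^\alpha$ for all
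dyadic $\ell\in[2r,L]$. Along it $N(L)\to0$. Choose $R$ so that
$nN(L)\asymp1$. Then $L/R\to\infty$, $R/r\to\infty$, and
$nN(R/4)^2\le Cn^{\alpha-1}\to0$. On the torus of side $L/K$ we have
$V\le CK^{\alpha-2}$. We show that the variance of $F$ on the periodic
torus of side $L$ both tends to zero and is bounded below.

By Eq.~(\ref{eq:lin}), $|X_{L/K}|\le CK^{\alpha-2}+o(1)$. Iterating
Eq.~(\ref{eq:grow}) with a large fixed step gives
$|X_L|\le CK^{\alpha-1+\ep}+o(1)$, with $\ep<1-\alpha$ and $K$
arbitrarily large. So $X_L\to0$. The same holds on every torus
$L'\times L'$ with $L/L'$ fixed, and by Eq.~(\ref{eq:T}) on
$L'\times2L'$. The array increases each $\rho_\tau$ but changes their sum
by $o(1)$, so it changes each of them by $o(1)$.

Adding the two lines of Eq.~(\ref{eq:cover}) gives
\[
\frac{\tilde Z}{Z^2}=
\frac{[(A_++P_-)/Z]\,[(P_++A_-)/Z]}
{(\tilde A_++\tilde P_-)/\tilde Z}+o(1).
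\]
The three ratios on the right are affine in the $\rho_\tau$ and bounded
below. Hence $f_R(L')=\ln\av\Pi_{00}$ satisfies
$f_R(2L')=4f_R(L')+o(1)$. The same is true of $f_{QR}$, for any fixed
power of two $Q$.

Now $f_R=\av F+\Gamma_R+o(1)$, where
$\Gamma_R=\ln\av{e^{F-\av F}}$ lies in $[0,CV^2]$. In
$S=f_R-Q^2f_{QR}$ the linear terms cancel by translation invariance.
Therefore
\[
|S(L)|=K^2|S(L/K)|+o(1)\le CK^{2\alpha-2}+o(1),
\]
and so $S(L)\to0$. Since $Q^2\Gamma_{QR}(L)\le CQ^{-2}$ and $Q$ is
arbitrary, $\Gamma_R(L)\to0$. With Eq.~(\ref{eq:gauss}), this gives
${\rm Var}\,F\to0$.

For the lower bound, note that every $\av{\sigma_e}$ is largest for the
plus boundary condition \cite{ginibre}. So $g^{L/4}$ takes its minimum,
say $1-d$, there. The function $g^{L/4}-1+d$ is nonnegative with mean $d$,
and (B) gives $N(L)\le Cd$. Let $F'$ be the part of $F$ with
$z\in B_{L/32}$. Its infinite-volume mean is zero. By Griffiths'
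inequality, its mean with plus boundary on $B_{L/8}$ is at most $-cnd$. On
$B_{L/16}$ both measures have bounded density with respect to the torus
measure, so ${\rm Var}\,F'\ge c(nd)^2\ge c$. The $Y_z$ are nonnegatively
correlated, again by Griffiths' inequality. Hence
${\rm Var}\,F\ge c$.\epf

For a defect on one edge, $g$ is affine in $\sigma_e$. By Lemma 4, a
boundary at distance $\ell$ shifts $\av{\sigma_e}$ by at most
$C_\ep\ell^{-1+\ep}$. The proof of Eq.~(\ref{eq:gauss}) then applies to
$F=\sum_e(\sigma_e-\av{\sigma_e}_\infty)$, with $V=C_\ep L^{1+\ep}$. This
proves the bound on the specific heat. For $|\delta|\le L^{-1-\ep}$ it
also gives
\begin{equation}
x_L(\beta_c-\delta)=x_L+D_L\delta+O(\delta^2L^{2+2\ep}),
\label{eq:taylor}
\end{equation}
where $D_L=-x_L'(\beta_c)\le C_\ep L^{1+\ep}$.

\head{The response is not slower than linear} It could still happen that
the temperature fails to couple to the growing variable at first order.
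To exclude this we start from a large defect. The {\em soft} defect of
radius $r$ lowers all couplings in $B_r$ to the value $\beta'$ with
$\xi(\beta')=\sqrt r$. For an array of soft defects, all radii below
$\sqrt r/8$ are good as well. After decreasing $\theta$, we therefore have
$\err\le CR^{-\theta}$.

\claim{Lemma 5} {\em There is $\chi>0$ such that, for every large power
of two $u$, there are arbitrarily large $L$ for which the soft defect of
radius $r=L/u$ has $\Delta_L\ge u^{-2+\chi}$.}

\pf {\em Choice of $L$.} By (A), $k$ well-separated rectangles are all
crossed with probability at most $Ce^{-ck}$. The roughness theorem of
Aizenman and Burchard \cite{ab} then gives $d>1$ such that, with
probability as close to one as we wish, every open crossing of
$L\le|z|\le2L$ visits at least $cL^d$ cells. Contract $B_{L/2}$ to a spin
$o$ and the exterior of $B_{3L}$ to a spin $o'$. Then $G(o,o')\ge c$. The
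odd part of a current with sources $o,o'$ lies in an FK configuration
conditioned to join them \cite{adtw}. By the switching lemma
\cite{aizenman}, its path from $o$ to $o'$ visits a vertex $v$ of the
annulus with probability at most
$G(o,v)G(v,o')/G(o,o')\le C\pi(L/2)^2$. Thus $\pi(L)^2\ge cL^{d-2}$.

Fix a positive $\zeta$ with $2-d<\zeta<1$, and take $L$ at a record value
of $\pi(L)^2L^\zeta$. With $G_0=\pi(L)^2$, Eq.~(\ref{eq:G}) gives, on the
torus,
\begin{equation}
cG_0\le G(v,w)\le CG_0\,[L/(1+|v-w|)]^\zeta. \label{eq:reg}
\end{equation}

Let $G'$ be the two-point function for $\tau=10$. It is a signed
connection probability. For points at distance $\ell$, the connections
inside a surrounding box of radius $L/8$ contribute at least
$c\pi(\ell/3)^2$ by (B). The others contribute at most
$C(\ell/L)^c\pi(\ell/3)^2$ in size. Hence $G'\ge cG$ at distances up to
$c_0L$, if the seam is placed elsewhere.

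Put $s=r/8$ and $G_1=G_0u^\zeta$. Let $U$ be the average of
$[G(p,q)-G'(p,q)]/G_1$ over the vertices $p,q$ of $B_s$.

{\em Lower bound on $U$.} We adapt an inequality of Lebowitz
\cite{lebowitz}. Take independent periodic and antiperiodic spins
$\sigma,\sigma'$, and let $\psi=\sigma\sigma'$. Given $\psi$, the spins
$\sigma$ are ferromagnetic. So the weight
$\sigma_p\sigma_q-\sigma'_p\sigma'_q=\sigma_p\sigma_q(1-\psi_p\psi_q)$
induces a {\em positive} measure $\mu_{pq}$ on $\psi$. Its mass is
$G(p,q)-G'(p,q)$, and
\[
\int\frac{\psi_v\psi_q\,d\mu_{pq}}{G(v,p)G(v,q)}
=\frac{G'(v,q)}{G(v,q)}-\frac{G'(v,p)}{G(v,p)}.
\]
Choose $p_i$ uniformly within distance $s/2$ of the cell $(is,0)$, for
$0\le i<8u$, and go once around the torus. Since $G'$ is antiperiodic, the
right sides for consecutive pairs add up to $-2G'(v,p_0)/G(v,p_0)$. Sum
this over $|v|\le c_0L/2$. For some $i$, on average over
$(p,q)=(p_i,p_{i+1})$,
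\[
\int|\Psi|\,d\mu_{pq}\ge cG_0/u,\qquad \Psi=\sum_vw_v\psi_v.
\]
The coefficients depend on $p,q$ and satisfy $|w_v|\le C/(L^2G_0)$.

Antiperiodic correlations are bounded in size by periodic ones. Hence
$\int\Psi^{2k}d\mu_{pq}$ is at most a constant times
\[
(L^2G_0)^{-2k}\sum_{v_1,\dots,v_{2k}}
\av{\sigma_p\sigma_q\textstyle\prod_j\sigma_{v_j}}
\av{\prod_j\sigma_{v_j}}.
\]
Bound both correlations by sums over pairings \cite{newman}. Each term
consists of cycles and one path from $p$ to $q$. Since $\zeta<1$,
Eq.~(\ref{eq:reg}) gives $\sum_wG(v,w)^2\le CL^2G_0^2$. By the
Cauchy-Schwarz inequality, the expression is at most $C_k[G(p,q)+G_0]$,
whose average is at most $C_kG_1$. H\"older's inequality now yields
\begin{equation}
U^{1-1/(2k)}\ge c_k\,u^{-1-\zeta}. \label{eq:Ulow}
\end{equation}

{\em Upper bound on $U$.} Write $\rho=\rho_{10}$, and let $h$ be its
increase when all edges of $B_{4s}$ are deleted. Let $\omega$ be the FK
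configuration on these edges, and let $\rho_\omega,G_\omega,G'_\omega$ be
the values given $\omega$. The function $y(\omega)=\rho+h-\rho_\omega$ is
increasing, lies in $[0,1]$, and has mean $h$. Adding an open edge $pq$
multiplies $\rho_\omega$ by $(1+G'_\omega)/(1+G_\omega)$. Therefore, at
$(p,q)$,
\begin{align*}
\rho\,(G-G')&=\mathbb E[(\rho-\rho_\omega)G_\omega
+\rho_\omega(G_\omega-G'_\omega)]\\
&\le2\,\mathbb E[\mathbf 1_{\mathcal A}\,y(\omega\cup pq)].
\end{align*}
Here $\mathcal A$ is the event that $\omega$ joins $p$ to $q$, or joins
both to the boundary of $B_{4s}$. By FKG and Lemma 1, we may also require
a circuit around $B_{2s}$ and glue both arms to it. This bounds the last
expression by $C\,\mathbb E[\mathbf 1_{p\leftrightarrow q}\,y(\omega)]$.
The average of $\mathbf 1_{p\leftrightarrow q}/G_1$ over $p,q$ has bounded
moments of every order, again by Ref.~\onlinecite{newman} and
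Eq.~(\ref{eq:reg}). So $U\le C_kh^{1-1/k}$. Since $\zeta<1$,
Eq.~(\ref{eq:Ulow}) with large $k$ gives $h\ge u^{-2+2\chi}$ for some
$\chi>0$ and all large $u$.

Finally fix $u$ and let $L\to\infty$. In the presence of the soft defect,
the annulus $(5s,6s)$ is crossed with probability $o(1)$, by exponential
decay and (B). Deleting $B_{4s}$ as well therefore changes $\rho$ by
$o(1)$. By monotonicity, the soft defect raises $x$ by at least $h-o(1)$.
This increase equals $\Delta_L/\av g_{00}$, and $\av g_{00}\asymp1$.\epf

\claim{Lemma 6} {\em For every $\ep>0$ we have
$D_L\ge c_\ep L^{1-\ep}$.}

\pf We may assume that $3\ep<\min(\chi,\theta/4,1)$. Take a soft defect,
put $u=L/r$, and repeat the defect so that
$n\asymp\max(1,uL^{-\theta/4})$. Then $R\ge c\sqrt L$, so
$\err\le CL^{-\theta/2}$. Lemma 4 gives $V\le Cnu^{-1+\ep}$, which is
small for large $u$. Insert Eq.~(\ref{eq:lin}), for the sides $L$ and
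$KL$, into Eq.~(\ref{eq:grow}). Since $X_L\ge x_L\ge-CL^{-\theta}$, we get
\[
K^2n\Delta_{KL}\ge cKn\Delta_L-C_K(n^2u^{-2+2\ep}+L^{-\theta/2}).
\]
In terms of $d_L=u\Delta_L$, this reads
\begin{equation}
d_{KL}\ge c\,d_L-C_K\,u^{2\ep}(u^{-1}+L^{-\theta/4}).
\label{eq:rec}
\end{equation}
The constants do not depend on $r$, and $c$ does not depend on $K$.

Choose $K$ with $K^{-\ep}\le c/2$. Then choose $u_0$ large, and finally
$L_0=u_0r$ very large as in Lemma 5. For $u\ge u_0$ the error term in
Eq.~(\ref{eq:rec}) is at most $(c/2)u_0^{-1+\chi}(u/u_0)^{-\ep}$. By
induction, $d_L\ge u_0^{-1+\chi}(u/u_0)^{-\ep}$ for $L=K^jL_0$. Boundedly
many steps of Eq.~(\ref{eq:rec}) with $K=2$ reach all other large powers
of two. Thus, for this {\em fixed} defect, $\Delta_L\ge cL^{-1-\ep}$.

In the FK model the defect is a reweighting by a function $w$ of finitely
many edge variables $\omega_e$. The function $w+C_r\sum_e\omega_e$,
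summed over these edges, is increasing. Each $\rho_\tau$ is the
probability of a decreasing event. FKG and translation invariance
therefore give
\[
\Delta_L\le C_r\sum_{e\subset B_r}
\Big(-\frac{\partial x_L}{\partial J_e}\Big)\le C_rL^{-2}D_L.
\]
The claim follows.\epf

\head{Proof of the theorem} Lemma 6 and Eq.~(\ref{eq:taylor}) give
$D_L=L^{1+o(1)}$. Let $\ep>0$ be small.

For $\delta=L^{-1-2\ep}$, Eq.~(\ref{eq:taylor}) shows that
$x_L(\beta_c-\delta)\to0$. If $\xi$ were at most $L^{1-\ep}$, exponential
decay and (B) would exclude winding cycles, and $x_L(\beta_c-\delta)$
would tend to $2$. Hence $\xi(\beta_c-L^{-1-2\ep})\ge L^{1-\ep}$ for
large $L$.

For $\delta=L^{-1-4\ep}$, Eq.~(\ref{eq:taylor}) and Lemma 6 give
$x_L(\beta_c-\delta)\ge cL^{-5\ep}$. By Eq.~(\ref{eq:small}),
$\xi(\beta_c-L^{-1-4\ep})\le CL^{1+6\ep}$. Since $\xi$ is monotone and
$\ep$ is arbitrary, $\nu=1$.

Finally, at $\delta=\pm L^{-1-\theta/2}$ the linear term dominates
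Eq.~(\ref{eq:taylor}). So the zero of the decreasing function
$x_L(\beta)$ lies within $L^{-1-\theta/2}$ of $\beta_c$.\epf

\medskip
Four remarks mark the reach of this result.

\begin{enumerate}\itemsep0pt

\item The theorem is conditional on (H). For the square lattice, (H) is
known \cite{dhn}. The planar methods do not carry over directly, because
an open circuit on the Chimera lattice does not shield its interior.

\item The estimate $\nu=0.9980(15)$ is replaced by an exact value, and a
power-law divergence of the specific heat with system size is excluded.
The exponent $\eta$ is not determined here.

\item The equation $x_L(\beta)=0$ is the Ising form of the
critical-polynomial criterion of Jacobsen and Scullard \cite{js}. Under
(H), its root approaches $\beta_c$ faster than $1/L$, the width of the
critical window.

\item The size of the cell enters only through constants. The same proof
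applies to $K_{t,t}$ cells for every $t$.

\end{enumerate}

\end{document}
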